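\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\lap}{\Delta}
\newcommand{\bdry}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rem}{\medskip\noindent{\bf Remark:}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[Lower bounds for stable solutions]
{Elementary Lower Bounds for Stable Solutions of the Equation
$\lap u=\frac{1}{u}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
{\footnotesize Meadows proved that positive stable solutions of
$\lap u=\frac1u$ are uniformly bounded away from zero in dimensions
$2\le n\le 6$. We give a short proof from one pair of test functions and
the mean value inequality. It needs no elliptic regularity theory, Sobolev
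inequality or iteration, and no smoothness of the domain or the boundary
data. With a cutoff function, the same argument gives a constant that
depends only on the dimension.}

\section{Introduction}\label{intro}

The equation
\begin{equation}\label{pde}
\lap u=\frac1u
\end{equation}
is a semilinear model for minimal hypersurfaces with rotational symmetry,
in which zeros of $u$ play the part of singular points. Its energy is
$\int\frac12|Du|^2+\log u$. A positive solution $u\in C^2(\Omega)$ on an
open set $\Omega\subset\Rn$ is called \emph{stable} if the second variation
of the energy is nonnegative, that is,
\begin{equation}\label{stab}
\int_\Omega\frac{\zeta^2}{u^2}\le\int_\Omega|D\zeta|^2
\qquad\text{for all }\zeta\in C_c^\infty(\Omega).
\end{equation}
By a \emph{singular stable solution} we mean a pointwise limit of positive
stable solutions which vanishes somewhere in $\Omega$. The cone
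$|x|/\sqrt{n-1}$ is an example when $n\ge7$ (see
\cite[Sections 3 and 8]{Me}).

The main theorem of Meadows \cite[Theorem 3 and Corollary 4]{Me} rules this
out for $2\le n\le6$. It says that a positive stable solution on a
$C^{1,1}$ domain, with boundary data $\varphi\ge\epsilon>0$ and
$|\varphi|_{2,\alpha}\le M$, satisfies $u\ge\delta(\Omega,M,\epsilon)>0$.
His proof bounds $1/u$ in $L^p_{\rm loc}$ for some $p>n$, and carries this
bound to the boundary through a chain of estimates for $(\varphi-u)_+$. The
global Calder\'on--Zygmund estimate and the Sobolev embedding then give a
Lipschitz bound, which together with the $L^p$ bound excludes a small
minimum.

The other proofs known to us also pass through elliptic estimates. For
constant boundary data on a smooth domain the result goes back to Mignot
and Puel \cite{MP}, following the method of Crandall and Rabinowitz
\cite{CR}. The short form of that method used for $\lap u=u^{-2}$ in
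\cite{GG,CG} again ends with $W^{2,p}$ estimates and the Sobolev embedding.
Bruera and Cabr\'e \cite{BC} treat a large class of singular nonlinearities,
in the interior and for constant data on smooth domains. In the case of
(\ref{pde}) they estimate $1/u$ with the help of the Sobolev or Hardy
inequality, and then bound $-\log u$ as a subsolution of a linear equation.
See \cite{ZZWC} for the $p$-Laplacian, and \cite{FF} for partial regularity
with general nonlinearities.

We keep the classical test functions of \cite{CR,MP}, in the form found in
\cite{GG,CG}, and replace the rest by two observations. First, if $u$ is
truncated at a level below its boundary values and extended by that
constant, then the boundary and the data disappear from the problem. Second,
no modulus of continuity is needed. If $m$ is the minimum of $u$, then
$\lap u\le1/m$, so the truncated function has \emph{average} at most $2m$ on
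a ball of radius $m$. By Jensen's inequality this is enough.

We state the results in the order in which they are proved. The first is
Meadows' theorem with the smoothness hypotheses and the dependence on $M$
removed. Its proof consists of Lemma~\ref{mean} and Section~\ref{global}.

\begin{thm}\label{main}
Let $2\le n\le6$, let $\Omega\subset\Rn$ be bounded and open, and let
$u\in C^2(\Omega)\cap C(\overline\Omega)$ be a positive stable solution of
{\rm(\ref{pde})} with $u\ge\epsilon>0$ on $\bdry\Omega$. Then $u\ge\delta$
on $\Omega$, where $\delta>0$ depends only on $n$, $\epsilon$ and the volume
$|\Omega|$.
\end{thm}

In Section~\ref{local} we add a cutoff function and obtain a stronger
statement, which contains the interior bound and the Liouville theorem of
\cite[Section~8]{Me} as well.

\begin{thm}\label{universal}
For $2\le n\le6$ there is a constant $c(n)>0$ with the following property.
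Let $u$ be a positive stable solution on an open set $\Omega\subset\Rn$, let
$x\in\Omega$ and $R>0$, and suppose that $\liminf_{z\to y}u(z)\ge R$ at every
point $y\in\bdry\Omega\cap B_R(x)$. Then $u(x)\ge c(n)R$.
\end{thm}

\begin{corollary}\label{cor}
Let $2\le n\le6$. In Theorem~\ref{main} one may take $\delta=c(n)\epsilon$,
and $\Omega$ may be unbounded. Every positive stable solution satisfies
$u(x)\ge c(n)\dist(x,\bdry\Omega)$. In particular, singular stable solutions
do not exist, and neither do positive stable solutions on all of $\Rn$.
\end{corollary}

Averages also give quick proofs of the two estimates in \cite{Me} that hold
in every dimension, namely H\"older continuity (here with exponent one) and
the bound on the singular set. We include them in Section~\ref{higher}. They
are not used for the results above.

\begin{thm}\label{alldim}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $u$ is a positive stable solution on $B_R(x)$, then
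$|Du(x)|\le C(n)\left(1+u(x)/R\right)$.
\item[(b)] The zero set of a singular stable solution has Hausdorff dimension
at most $n-4-2\sqrt2$.
\end{enumerate}
\end{thm}

\section{Basic Facts}\label{basic}

Both (\ref{pde}) and (\ref{stab}) are preserved by translations and by the
scaling $u\mapsto u(\lambda x)/\lambda$. By mollification, any Lipschitz
function with compact support in $\Omega$ may be used in (\ref{stab}) and in
the weak equation
\begin{equation}\label{weak}
-\int_\Omega Du\cdot D\xi=\int_\Omega\frac{\xi}{u}.
\end{equation}
We write $\omega_n$ for the volume of the unit ball. Our exponents will be
\begin{equation}\label{exponents}
2\le q<1+\sqrt2,\qquad p=2q+2,\qquad \theta=\frac{q^2}{2q+1}<1.
\end{equation}
For $n\le6$ we take $q=9/4$, so that $\theta=81/88$ and $p=13/2>n$.

Given a positive solution $u$ on $\Omega$, define its truncation by
$$
v=\min\{u,1\}\ \text{ on }\Omega,\qquad v=1\ \text{ on }\Rn\setminus\Omega .
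$$
We use $v$ on open sets $U\subset\Rn$ such that
\begin{equation}\label{trunc}
v\equiv1\ \text{ in a neighborhood of each point of }U\setminus\Omega.
\end{equation}
On such a set $v$ is positive and locally Lipschitz. The following lemma
takes the place of regularity theory. Note that the ball in it need not lie
in $\Omega$.

\begin{lemma}\label{mean}
Assume {\rm(\ref{trunc})}. Let $m=v(x_0)$, and suppose that
$B=B_m(x_0)\subset U$ and that $v\ge m/\Lambda$ on $B$ for some
$\Lambda\ge1$. Then
$$
\int_B v^{-p}\ge\omega_n(1+\Lambda)^{-p}\,m^{n-p}.
$$
\end{lemma}

\begin{proof}
Let $P=\Lambda|x-x_0|^2/(2nm)$, so that $\lap P=\Lambda/m\ge1/u=\lap u$ on
$B\cap\Omega$. The function $v-P$ equals $\min\{u-P,1-P\}$ on $B\cap\Omega$,
and equals $1-P$ near every other point of $B$. Hence it is superharmonic on
$B$, and its average over $B$ is at most its value $m$ at the center. Since
$P\le\Lambda m$ on $B$, the average of $v$ is at most $(1+\Lambda)m$. Now
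apply Jensen's inequality to the convex decreasing function $t^{-p}$.
\end{proof}

\Rem Subtracting a paraboloid is a standard device. Ma and Wei
\cite[Section~4]{MW} use it to bound the growth of entire solutions $u\ge1$.
Playing an integral bound against the behavior of a solution near its
extremum is also familiar from blow-up arguments; see for instance \cite{KS},
where the Harnack inequality is used for this.

\section{The Lower Bound in Low Dimensions}\label{global}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling we may assume $\epsilon=2$. Then $E=\{u<1\}$ has compact closure
in $\Omega$, and (\ref{trunc}) holds with $U=\Rn$. If $E$ is empty we are
done. Otherwise let $q=9/4$ and
$$
\zeta=v^{-q}-1,\qquad \xi=v^{-2q-1}-1 .
$$
These functions are Lipschitz, vanish outside $E$, and satisfy
$|D\zeta|^2=-\theta\,Du\cdot D\xi$ almost everywhere in $\Omega$. So by
(\ref{stab}) and (\ref{weak}),
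$$
\int_E\frac{(u^{-q}-1)^2}{u^2}\le\int_E|D\zeta|^2
=\theta\int_E\frac{\xi}{u}\le\theta\int_Eu^{-p}.
$$
Expanding the square and using H\"older's inequality gives
$$
(1-\theta)\int_Eu^{-p}\le2\int_Eu^{q-p}
\le2\,|\Omega|^{q/p}\Big(\int_Eu^{-p}\Big)^{1-q/p}.
$$
Thus $\int_Eu^{-p}\le C|\Omega|$, where $C$ is an absolute constant.

Let $m\in(0,1)$ be the minimum of $v$ on $\Rn$, attained at $x_0$. By
Lemma~\ref{mean} with $\Lambda=1$, and because $v=1$ outside $E$,
$$
\omega_n2^{-p}\,m^{n-p}\le\int_{B_m(x_0)}v^{-p}\le\omega_n+C|\Omega|.
$$
Since $p=13/2>n$, this bounds $m$ from below in terms of $n$ and $|\Omega|$.
\end{proof}

\section{Bounds Independent of the Domain}\label{local}

We now repeat the two steps above with the cutoff function
$\chi=(1-|x|)_+$. The first step works in every dimension. When
$B_2\subset\Omega$ it is the interior integral estimate of
\cite[Section~8]{Me}.

\begin{lemma}\label{Lp}
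Let $u$ be a positive stable solution on $\Omega$, and assume
{\rm(\ref{trunc})} with $U=B_2$. Then for $p$ as in {\rm(\ref{exponents})},
$$
\int_{B_1}\Big(\frac{\chi}{v}\Big)^p\le C(n,p).
$$
\end{lemma}

\begin{proof}
The set $E=B_1\cap\{v<1\}$ has compact closure in $\Omega$, and the integrand
is at most $1$ outside $E$. Let $\eta=\chi^{q+1}$, let $\|\cdot\|$ be the
norm of $L^2(E)$, and put
$$
X=\|\eta u^{-q-1}\|,\qquad Y=\sqrt{2q+1}\,\|\eta u^{-q-1}Du\|,\qquad
Z=\|u^{-q}D\eta\|.
$$
Taking $\zeta=\eta(v^{-q}-1)$ in (\ref{stab}) and using the triangle
inequality on both sides, we get
$$
X-\|\eta/u\|\le\sqrt\theta\,Y+Z.
$$
Taking $\xi=\eta^2(v^{-2q-1}-1)$ in (\ref{weak}) and using
$\sqrt{2q+1}\ge2$, we get
$$
Y^2=\int_E\frac{\xi}{u}+2\int_E\eta\,(u^{-2q-1}-1)\,Du\cdot D\eta\le X^2+YZ,
$$
and hence $Y\le X+Z$. Together these give
$(1-\sqrt\theta)X\le2Z+\|\eta/u\|$.

Set $g=\chi/u$ on $E$. Then $X=\|g^{q+1}\|$ and $Z=(q+1)\|g^q\|$. Also
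$\eta/u\le g^q$, because $\chi\le1$ and $u<1$. Therefore
$\int_Eg^p\le C(p)\int_Eg^{p-2}$, and H\"older's inequality gives
$\int_Eg^p\le C(p)^{p/2}\omega_n$.
\end{proof}

In the second step we use a weighted minimum of $v$. This way of choosing a
point is usual in $\epsilon$-regularity arguments; see Schoen \cite{Sc}.

\begin{proof}[Proof of Theorem~\ref{universal}]
We may assume $x=0$ and $R=2$. Then (\ref{trunc}) holds with $U=B_2$. Let $K$
be the maximum of $\chi^{13}/v$ on $\overline B_1$, attained at $x_0$. Since
$u(0)\ge v(0)\ge1/K$, it is enough to bound $K$, and we may assume $K\ge2$.

Put $d=\chi(x_0)$ and $m=v(x_0)$, so that $m=d^{13}/K\le d/2$. On
$B=B_m(x_0)$ we have $\chi\ge d/2$. Thus $B\subset B_1$, and
$v\ge\chi^{13}/K\ge2^{-13}m$ on $B$. We apply Lemmas~\ref{Lp} and~\ref{mean}
with $p=13/2$ and $\Lambda=2^{13}$. Since $m\le1$ and $n\le6$,
$$
C\ge\Big(\frac d2\Big)^{p}\int_Bv^{-p}\ge c\,d^{13/2}m^{n-13/2}
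\ge c\,d^{13/2}m^{-1/2}=c\sqrt K,
$$
where $C$ and $c$ are positive and depend only on $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first two statements take $R=\epsilon$ and $R=\dist(x,\bdry\Omega)$
in Theorem~\ref{universal}. The second bound passes to pointwise limits, so
such limits have no zeros in $\Omega$. If $\Omega=\Rn$, then every $R$ is
allowed, which is absurd.
\end{proof}

\section{Continuity and Singular Sets in All Dimensions}\label{higher}

For stable solutions, averages can be controlled at every interior point, and
not only at a minimum. Let $u_{x,r}$ denote the average of $u$ over $B_r(x)$.

\begin{lemma}\label{avg}
There is a constant $C_0=C_0(n)>0$ such that every positive stable solution
on $B_{2r}(x)$ satisfies $u(x)\le u_{x,r}\le u(x)+C_0r$.
\end{lemma}

\begin{proof}
Let $0<s\le r$. In (\ref{stab}) take $\zeta$ equal to one on $B_s(x)$ and zero
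outside $B_{3s/2}(x)$, with $|D\zeta|\le2/s$. This gives
$\int_{B_s(x)}u^{-2}\le Cs^{n-2}$, so $0\le\int_{B_s(x)}\lap u\le Cs^{n-1}$ by
(\ref{pde}) and the Cauchy--Schwarz inequality. By the divergence theorem, the
derivative in $s$ of the average of $u$ over $\bdry B_s(x)$ lies between $0$
and a constant $C_0$. Integrating in $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alldim}]
(a) Let $m=u(x)$ and $r=\min\{R/5,\,2^{-n-2}m/C_0\}$. For any two points
$y,z$, one of which is $x$, with $|y-z|<r$, Lemma~\ref{avg} gives
$$
u(y)\le u_{y,r}\le2^nu_{z,2r}\le2^nu(z)+m/2 .
$$
Hence $2^{-n-1}m\le u\le2^{n+1}m$ on $B_r(x)$. The gradient estimate for
Poisson's equation \cite[Theorem~3.9]{GT} states that
$$
|Du(x)|\le C(n)\Big(r^{-1}\sup_{B_r(x)}|u|+r\sup_{B_r(x)}|\lap u|\Big).
$$
The right side is at most $C(m/r+r/m)\le C(1+m/R)$.

(b) Let $u_j\to u$ pointwise, where the $u_j$ are positive stable solutions,
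and let $A=\{u=0\}$. By translation, scaling and countable covering, it is
enough to treat $A\cap B_{1/4}$ when $B_2\subset\Omega$. Fix
$6\le p<4+2\sqrt2$ and $0<r<1/4$. Lemma~\ref{Lp} gives
$\int_{B_{1/2}}u_j^{-p}\le C$. For $x\in A\cap B_{1/4}$, Lemma~\ref{avg} and
Jensen's inequality give
$$
\liminf_{j\to\infty}\int_{B_r(x)}u_j^{-p}\ge\omega_nC_0^{-p}\,r^{n-p}.
$$
So a disjoint family of balls of radius $r$ centered in $A\cap B_{1/4}$ has at
most $Cr^{p-n}$ members. Doubling the radii in a maximal family, we cover
$A\cap B_{1/4}$ by at most $Cr^{p-n}$ balls of radius $2r$. Letting $r\to0$,
we see that this set is empty or has dimension at most $n-p$. Finally let
$p\to4+2\sqrt2$.
\end{proof}

\Rem If $\Omega$ is bounded and $u\le M$ on $\bdry\Omega$, then $u\le M$ in
$\Omega$ because $u$ is subharmonic. Part (a) then gives a uniform Lipschitz
bound on compact subsets, and with it the H\"older bounds of
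\cite[Theorem~2]{Me}. An interior Lipschitz bound is also stated in
\cite[Corollary~2]{MW}, where the approach is by the Bochner formula. Part (b)
is \cite[Theorem~5]{Me}, and the covering argument follows the one given
there, with averages in place of the H\"older estimate.

\end{document}
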